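\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\textbf{The Gribov region and its horizon at the Landau - maximal Abelian interpolating gauge}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Landau - maximal Abelian interpolating gauge has been considered out of reach of Gribov's construction, because its Faddeev-Popov operator is not hermitian. We show that it has a Gribov region, which is crossed by every orbit and bounded in every direction. Away from the Landau point, and also at the maximal Abelian gauge, the region is nevertheless weakly dense, so it bounds no Fourier mode of the gauge field. We then impose the no-pole condition at all momenta and prove that, in Gribov's approximation, it has a unique solution. At weak coupling the horizon is reached at a nonzero ghost momentum, and the off-diagonal gluons become massive without condensates. We obtain a local action, the gluon and ghost propagators, and gap equations which fix all their parameters.
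\end{abstract}

\section{Introduction}

The infrared regime of Yang-Mills theories is far from understood, and one obstacle appears as soon as the gauge is fixed. Gribov \cite{Gribov} found that an orbit can meet the Landau condition more than once, and Singer \cite{Singer} traced the phenomenon to topology. Gribov's remedy is to integrate only over the region where the Faddeev-Popov operator is positive.

At the Landau gauge this region is well known. It is convex, every orbit crosses it \cite{DZ2}, and it lies inside an ellipsoid \cite{DZ1}. The resulting bounds on Fourier modes underlie Zwanziger's exact infrared estimates \cite{Z91}. The restriction is implemented by a no-pole condition on the ghost propagator at zero momentum. This is equivalent to Zwanziger's horizon condition \cite{equiv} and leads to the local Gribov-Zwanziger action \cite{Z89}, later refined by condensates \cite{RGZ}.

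Less is known at the maximal Abelian gauge (MAG). Its Gribov region is unbounded along the diagonal directions. When the diagonal field is held fixed, the region is convex and bounded along the off-diagonal ones \cite{MAGregion}. The horizon function in use comes from a zero-momentum no-pole condition in which the tadpoles are set apart, and an off-diagonal mass is supplied by a separate condensate \cite{MAG05,MAG06}. BRST-invariant versions, written with a dressed transverse field, are given in \cite{dressed}. A recent account notes that the no-pole and horizon conditions have not been proved equivalent at the MAG \cite{vanEgmond}.

The Landau - maximal Abelian interpolating gauge (LMAIG) \cite{LMAIG} connects the two cases through a parameter $\eta$. Pereira and Sobreiro \cite{PS} found its Faddeev-Popov operator to be non-hermitian and therefore replaced Gribov's construction by an algebraic constraint. They obtained a local action and a tree-level gluon propagator, with the $\eta$-dependence chosen to match the two ends and with undetermined masses. They left open the existence of a Gribov region, the ghost propagators and the gap equation.

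The present work addresses these three questions for $SU(N)$ in four dimensions. First, we construct the region and bound it sharply (Theorems \ref{T1} and \ref{T2}). Second, we prove that no analogue of the ellipsoidal bound holds for any $\eta<1$ (Theorem \ref{T3}). These results are exact. Third, we derive the action and the propagators from the region itself (Theorem \ref{T4}), at the level of approximation of \cite{Gribov,MAG05}. To our knowledge, Theorems \ref{T3} and \ref{T4} are new at the MAG as well.

Sect.~\ref{review} recalls the no-pole condition, and Sect.~\ref{region} studies the Gribov region. The action is built in Sect.~\ref{elim}, the propagators are given in Sect.~\ref{prop}, and the gap equations are solved in Sect.~\ref{gap}. Sect.~\ref{concl} contains our conclusions. The longer proofs are in the appendices.

\section{A brief review of the no-pole condition}\label{review}

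Let $M=-\partial^2+U(A)$ be a hermitian Faddeev-Popov operator in a periodic box of volume $V$, with its trivial constant zero-modes omitted. Let $v$ be a plane wave of unit amplitude, momentum $p$ and fixed color, and let $M_\perp$ be the restriction of $M$ to the modes orthogonal to $v$. Completing the square shows that $M>0$ if and only if $M_\perp>0$ and
\begin{equation}
\Gamma(v)\equiv p^2+\frac1V\left[\langle\bar v,Uv\rangle-\langle U\bar v,M_\perp^{-1}Uv\rangle\right]>0\;.\label{schur}
\end{equation}
The ghost propagator in the background $A$ is $1/\Gamma(v)$. The no-pole condition is the positivity of $\Gamma$ for \emph{every} $p$.

By \emph{Gribov's approximation} we mean the following three steps.
\begin{enumerate}
\item $\Gamma$ is expanded to order $g^2$ and averaged over colors and over the direction of $p$.
\item The transverse gluons are given their free Gaussian measure, with an ultraviolet cutoff.
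\item The constraint is evaluated at the infinite-volume saddle point. This selects the Gaussian ensemble which satisfies it at the least cost in free energy, that is, with the least relative entropy.
\end{enumerate}
At the Landau gauge $\Gamma/p^2$ increases with $p$, so only $p\to0$ matters. We will see that this simplification is lost for $\eta<1$.

\section{The interpolating gauge and its Gribov region}\label{region}

\subsection{Gauge conditions and Faddeev-Popov operator}

We use antihermitian generators, orthonormal for $(X,X')=-2\,\mathrm{tr}XX'$, and denote the integral of this product by $\langle\cdot,\cdot\rangle$. The projectors on the diagonal and off-diagonal sectors are $P_d$ and $P_o$. We write
\[
A_\mu=a_\mu+w_\mu\;,\qquad \xi=\theta+\phi\;,
\]
for the gauge field and the gauge parameter, with $a,\theta$ diagonal and $w,\phi$ off-diagonal. In this section $g$ is absorbed in $A$. With $0\le\eta\le1$, set
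\[
\kappa=1-\eta\;,\qquad D_\mu=\partial_\mu+[a_\mu,\cdot\,]\;,\qquad \mathcal D_\mu=\partial_\mu+\kappa[a_\mu,\cdot\,]\;,\qquad j_\mu=P_d[w_\mu,\phi]\;.
\]
We work in the box $Q=(0,L)^4$, with $A\in L^2$. Gauge transformations $A^u=u^{-1}Au+u^{-1}\partial u$ have $u\in H^1$ and $u=1$ on the boundary.

The minimizing functional of the LMAIG \cite{LMAIG,PS} is
\begin{equation}
\mathcal F[A]=\tfrac12\langle A,WA\rangle\;,\qquad W=P_o+\eta P_d\;.
\end{equation}
An infinitesimal transformation gives $\delta a=\partial\theta+j$ and $\delta w=D\phi+P_o[w,\phi]+[w,\theta]$. Hence
\begin{equation}
\delta\mathcal F=-\langle\xi,W\chi(A)\rangle\;,\qquad \chi(A)=\partial_\mu a_\mu+\mathcal D_\mu w_\mu\;.\label{first}
\end{equation}
The gauge condition is $\chi=0$. It is the Landau gauge for $\eta=1$ and the MAG for $\eta=0$. On the surface $\chi=0$, the Faddeev-Popov operator $\nabla\xi=-\delta\chi$ reads
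\begin{align}
P_d\nabla\xi&=-\partial_\mu(\partial_\mu\theta+j_\mu)\;,\nonumber\\
P_o\nabla\xi&=-\mathcal D_\mu\left(D_\mu\phi+P_o[w_\mu,\phi]\right)+\kappa[w_\mu,j_\mu]-\eta[w_\mu,\partial_\mu\theta]\;.\label{FP}
\end{align}
This is the operator of \cite{PS}. Integrating by parts, we find
\begin{equation}
H(\xi',\xi)\equiv\langle\xi',W\nabla\xi\rangle=\langle\mathcal D\phi',D\phi+[w,\phi]\rangle-\langle j',j\rangle+\eta\langle\partial\theta'+j',\partial\theta+j\rangle\;.\label{H}
\end{equation}
We define the Gribov region as
\begin{equation}
\Omega_\eta=\{A:\ \chi(A)=0\;,\ \ H(\xi,\xi)\ge0\ \text{ for all }\xi\in C_c^\infty(Q)\}\;.
\end{equation}
For $\eta=0,1$ these are the usual regions. We call $A$ \emph{strictly inside} if $H(\xi,\xi)\ge c_0(\|\partial\phi\|^2+\eta\|\partial\theta\|^2)$ for some $c_0>0$. Such a field has no infinitesimal copies. The fundamental modular region $\Lambda_\eta$ is the set of absolute minima of $\mathcal F$ on the orbits.

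\begin{theorem}\label{T1}
Let $0<\eta\le1$. On the surface $\chi=0$, the operator $M=W^{1/2}\nabla W^{-1/2}$ is hermitian, so the eigenvalues of $\nabla$ are real. Moreover, $\Lambda_\eta\subset\Omega_\eta$ and every orbit meets $\Lambda_\eta$.
\end{theorem}

Indeed, $\langle\mathcal D\phi',D\phi\rangle$ is symmetric because $\partial\cdot a=0$, and $\langle\mathcal D\phi',[w,\phi]\rangle$ is symmetric because $\mathcal D\cdot w=0$. Thus $H$ is symmetric. By \eqref{first}, it is the second variation of $\mathcal F$, which gives the inclusion. For the last claim we follow \cite{DZ2}. Since $\mathcal F[A^u]\ge\frac\eta2\|A+\partial u\,u^{-1}\|^2$, a minimizing sequence $u_n$ is bounded in $H^1$. A subsequence converges weakly and almost everywhere to some $u$. Then $A^{u_n}\to A^u$ weakly in $L^2$, and $A^u$ is a minimum by lower semicontinuity.

Let us compare with \cite{PS}. The mismatch found there between the two mixed blocks is exactly the factor $W$. The argument given there for the off-diagonal block assumes that the MAG operator is hermitian, and this property uses the MAG condition instead of $\mathcal D\cdot w=0$.

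\subsection{The shape of the region}

\begin{theorem}\label{T2}
Let $0\le\eta<1$ and let $A\in\Omega_\eta$ be of class $C^1$. There is a constant $C_N$, depending only on $N$, such that
\begin{equation}
\eta^2|a(x)|^2+\kappa|w(x)|^2\le C_N\left[\mathrm{dist}(x,\partial Q)^{-2}+\|\partial A\|_\infty\right]\;.\label{bound}
\end{equation}
The power $\eta^2$ is optimal as $\eta\to0$.
\end{theorem}

The proof is in Ap.~\ref{apA}. Under $A\to tA$ the left side grows like $t^2$ and the right side like $t$. Hence $\Omega_\eta$ is bounded in every smooth direction for $0<\eta<1$, as at the Landau gauge. Along diagonal directions the horizon recedes at most like $\eta^{-2}$, and the unbounded directions of the MAG emerge in the limit.

The resemblance to the Landau gauge ends here. Let $\mathcal T$ be the space of all $L^2$ fields with $\partial\cdot a=0$, with no condition on $w$.

\begin{theorem}\label{T3}
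(i) For $0\le\eta<1$, every $A\in\mathcal T$ which is smooth on $\overline Q$ is the weak $L^2$ limit of a bounded sequence of smooth fields strictly inside $\Omega_\eta$. The region $\Omega_\eta$ is not convex, even along segments contained in the surface $\chi=0$.

(ii) For $0<\eta<1$, the fundamental modular region $\Lambda_\eta$ is dense in $\mathcal T$ for the $H^{-1}$ norm.
\end{theorem}

The proof is in Ap.~\ref{apB}, and part (i) holds equally in a periodic box. The mechanism is the term $\kappa\|[a,\phi]\|^2$ in \eqref{H}. A rapidly oscillating diagonal field barely changes the low Fourier modes of $A$, but through this term it gives the off-diagonal ghosts an arbitrarily large mass.

Consequently, any finite set of Fourier coefficients can be brought as close as we wish to any values compatible with $\partial\cdot a=0$, without leaving $\Omega_\eta$. The bounds of \cite{DZ1,Z91} use only the support of the measure, so they have no counterpart for $\eta<1$. By (ii), restricting to absolute minima does not restore them for $0<\eta<1$. Whether the low modes are suppressed depends on the weight of the ultraviolet modes, to which we now turn.

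\section{Eliminating the Gribov copies}\label{elim}

\subsection{The no-pole condition at all momenta}

We return to the periodic box and restore $g$. From \eqref{FP}, the interaction part of $M$ acts as
\begin{align}
U\phi&=-(2-\eta)g[a_\mu,\partial_\mu\phi]-gP_o[w_\mu,\partial_\mu\phi]-\sqrt\eta\,g\,\partial_\mu P_d[w_\mu,\phi]\nonumber\\
&\quad-\kappa g^2\left([a_\mu,[a_\mu,\phi]]+P_o[w_\mu,[a_\mu,\phi]]-[w_\mu,P_d[w_\mu,\phi]]\right)\;,\nonumber\\
U\theta&=-\sqrt\eta\,g[w_\mu,\partial_\mu\theta]\;.\label{U}
\end{align}
These formulas also define $M$ at $\eta=0$. With $T^b$ off-diagonal and $T^i$ diagonal, the color sums are
\begin{gather*}
\sum_b|[a,T^b]|^2=N|a|^2\;,\qquad \sum_b|P_d[w,T^b]|^2=\sum_i|[w,T^i]|^2=|w|^2\;,\\
\sum_b|P_o[w,T^b]|^2=(N-2)|w|^2\;,\qquad\sum_b([a,T^b],[w,T^b])=0\;.
\end{gather*}
Testing $M\ge0$ on the constant modes $T^b$ already gives an exact condition for $\eta<1$:
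\begin{equation}
N\|a\|^2\ge\|w\|^2\;.\label{exact}
\end{equation}

We now expand \eqref{schur}. The first-order term vanishes because $(T^b,[A,T^b])=0$. The longitudinal part of $w$ is of order $g$, so it does not contribute at order $g^2$. From here on $x=p^2$ and $y=q^2$ are the squared ghost and gluon momenta, $y\le Y$ is the cutoff, and $\lambda=g^2/16\pi^2$. Let $\Delta_d(y)$ and $\Delta_o(y)$ be the transverse diagonal and off-diagonal gluon propagators.

Each pair of order-$g$ vertices gives the angular average
\begin{equation}
k(x,y)=\overline{\left(\frac{p^2-(p\cdot q)^2/q^2}{(p+q)^2}\right)}=\begin{cases}\dfrac34-\dfrac y{4x}\;,&y\le x\;,\\[8pt]\dfrac{3x}{4y}-\dfrac{x^2}{4y^2}\;,&y\ge x\;.\end{cases}\label{kernel}
\end{equation}
To obtain it, expand $1/(p+q)^2$ in the orthonormal Chebyshev polynomials $U_n(\cos\vartheta)$ and use $\sin^2\vartheta=\frac34-\frac14U_2$. The second line of \eqref{U} gives the tadpoles. For the off-diagonal and diagonal ghosts we obtain
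\begin{align}
\Gamma_o(x)&=x+\lambda\int_0^Yy\,dy\left[(3\kappa-\beta_dk)\Delta_d-(3\kappa+\beta_ok)\Delta_o\right]\;,\label{Go}\\
\Gamma_d(x)&=x-\lambda\eta N\int_0^Yy\,dy\;k\,\Delta_o\;,\label{Gd}
\end{align}
where
\[
\beta_d=(2-\eta)^2\;,\qquad\beta_o=N-2+\eta\;,\qquad\beta\equiv\beta_d+\beta_o=N+\kappa(2-\eta)\;.
\]
Two checks are immediate. For $\eta=1$ and $\Delta_d=\Delta_o$, both functions reduce to Gribov's. For $\eta=0$, the coefficient $3-4k$ of $\Delta_d$ vanishes at $y=0$, as the residual Abelian invariance of the MAG requires.

Since $k/x$ increases to $3/4y$ as $x\to0$, the conditions $\Gamma_d(x)\ge0$ amount to
\begin{equation}
Z_d\equiv1-\tfrac34\lambda\eta N\int_0^Y\Delta_o\,dy\ge0\;.
\end{equation}
The off-diagonal conditions do not reduce in this way, because
\[
\Gamma_o(0)=3\kappa\lambda\int_0^Y y\,(\Delta_d-\Delta_o)\,dy
\]
need not vanish. Its positivity is the condition \eqref{exact}.

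Let us apply this test to \cite{PS}. Without the refining masses, the inverse propagators found there are $y+2Ng^2\gamma^4/y$ in the diagonal sector and $y+[\frac12(1-3\eta)^2(N-2)+4\eta^2]g^2\gamma^4/y$ in the off-diagonal one. For every $\eta<1$ they give $\Delta_d<\Delta_o$, hence $\Gamma_o(0)<0$. The case $\eta=0$ is the usual unrefined MAG result. Thus, once the tadpoles are kept, the usual MAG horizon condition fails to imply the no-pole condition already at order $g^2$.

What makes the full condition tractable is that $k$ is twice continuously differentiable in $x$, with
\begin{equation}
\partial_x^2k=-\frac{1}{2y^2}\quad(x\le y)\;,\qquad\partial_x^2k=-\frac y{2x^3}\quad(x\ge y)\;.
\end{equation}
Therefore \emph{$\Gamma_o$ is a strictly convex function of $p^2$}, whatever the gluon propagators are. A nonnegative $\Gamma_o$ can vanish at only one value $p_*^2$, and one multiplier suffices for all the off-diagonal conditions.

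\subsection{Auxiliary fields and breaking term}

Let $v_{b\hat p}$ be the plane wave of color $T^b$ and momentum $p_*\hat p$, and let $d\hat p$ be the normalized measure on directions. We write the multiplier as $\bar m^2=3m^2/2g^2$. The step function is then replaced by the weight
\begin{equation}
\exp\Big\{\bar m^2V\sum_b\int d\hat p\;\Gamma(v_{b\hat p})\Big\}\;,\label{weight}
\end{equation}
in which we may keep the untruncated expression \eqref{schur}.

To localize it, introduce for each $(b,\hat p)$ an adjoint BRST quartet, $s\bar\omega=\bar\varphi$ and $s\varphi=\omega$, with the mode $v_{b\hat p}$ omitted. The action is
\begin{gather}
S=S_{\mathrm{YM}}+s\langle\bar c,\chi\rangle+S_{triv}+\Xi\;,\qquad S_{triv}=s\sum_b\int d\hat p\,\langle\bar\omega,M\varphi\rangle\;,\nonumber\\
\Xi=\sum_b\int d\hat p\left[i\bar m\left(\langle\bar\varphi,Uv\rangle+\langle U\bar v,\varphi\rangle\right)-\bar m^2\langle\bar v,Uv\rangle\right]\;.\label{action}
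\end{gather}
The integral over $\hat p$ is understood as a limit of finite sums. The term $\bar\omega(sM)\varphi$ is removed by a shift of $\omega$, and the determinants cancel within each quartet. For $M_\perp>0$, Gaussian integration then gives \eqref{weight} exactly, up to a constant.

The phases of $v$ are absorbed by redefining the quartets, after which the omitted mode is a constant one. The action is then local, with no operator of dimension above four. Those in $\Xi$ have dimension at most three, so the BRST breaking is soft. The $\eta$-dependence is dictated by \eqref{U}.

Up to a constant, $\Xi$ arises from the shifts $\varphi\to\varphi+i\bar mv$ and $\bar\varphi\to\bar\varphi+i\bar m\bar v$ in $\langle\bar\varphi,M\varphi\rangle$. This is a finite-momentum version of the shift used by Maggiore and Schaden \cite{MS}. If the condition $Z_d\ge0$ is saturated, one adds the same construction for diagonal waves with $p\to0$. That term is of Zwanziger's type, with a parameter $\gamma$. It turns out to be absent at weak coupling.

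\section{Gluon and ghost propagators}\label{prop}

Let $E(z)=z-1-\ln z\ge0$. The relative entropy per unit volume is $3(N-1)/32\pi^2$ times
\begin{equation}
\mathcal S[\Delta]=\int_0^Yy\,dy\left[E(y\Delta_d)+NE(y\Delta_o)\right]\;.
\end{equation}
Gribov's approximation is thus the following problem: minimize $\mathcal S$ over positive functions $\Delta_d,\Delta_o$ with $y\Delta$ integrable, subject to $\Gamma_o(x)\ge0$ and $\Gamma_d(x)\ge0$ for all $x>0$. No ansatz is made for the propagators.

\begin{theorem}\label{T4}
Let $0\le\eta<1$ and $\lambda>0$. The problem has exactly one solution. It is $\Delta_d=1/K_d$, $\Delta_o=1/K_o$, with
\begin{align}
K_d(y)&=y+Nm^2\left[\beta_d\,k(p_*^2,y)-3\kappa\right]\;,\nonumber\\
K_o(y)&=y+m^2\left[\beta_o\,k(p_*^2,y)+3\kappa\right]+\frac{\gamma^4}y\;,\label{K}
\end{align}
where $m^2,\gamma^4\ge0$ and $\gamma^4Z_d=0$. If $m^2>0$, then $p_*>0$ and
\begin{equation}
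\Gamma_o(p_*^2)=0\;,\qquad\Gamma_o'(p_*^2)=0\;.\label{gapeq}
\end{equation}
One has $m^2>0$ and $\gamma=0$ for every $\lambda$ if $\eta=0$, and for all sufficiently small $\lambda$ if $0<\eta<1$. As $\eta\to1$ at fixed $\lambda$, both propagators converge in measure to Gribov's propagator
\[
\Delta_G=\frac{y}{y^2+\gamma_G^4}\;,\qquad \tfrac34\lambda N\int_0^Y\Delta_G\,dy=1\;.
\]
\end{theorem}

The proof is in Aps.~\ref{apC} and \ref{apD}. Inserting \eqref{Go} in \eqref{weight} shows that, for $\gamma=0$, these are the tree-level gluon propagators of the action \eqref{action}. Let us describe the case $m^2>0$, $\gamma=0$.

At zero momentum,
\begin{equation}
K_d(0)=\tfrac34N\eta^2m^2\;,\qquad K_o(0)=\tfrac34(N+2-3\eta)m^2\;.
\end{equation}
For $0<\eta<1$ both gluon propagators are therefore finite and nonzero at the origin, although no condensate was introduced. Their ratio contains no free parameter:
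\begin{equation}
\frac{\Delta_o(0)}{\Delta_d(0)}=\frac{N\eta^2}{N+2-3\eta}\;.
\end{equation}
At the MAG the diagonal gluon is massless and the off-diagonal ones are massive, so the horizon by itself produces Abelian dominance. For $SU(2)$ at $\eta=0$,
\begin{equation}
\Delta_o=\frac1{q^2+3m^2}\;,\qquad\Delta_d=\frac1{(1-2m^2/p_*^2)\,q^2}\quad(q^2\le p_*^2)\;.
\end{equation}

The ghost propagators are $1/\Gamma_o$ and $1/\Gamma_d$. By strict convexity and \eqref{gapeq}, $\Gamma_o(0)>0$ and $\Gamma_o''(p_*^2)>0$. The off-diagonal ghost propagator is thus finite at $p=0$, and Gribov's singularity $1/p^4$ is replaced by $1/(p^2-p_*^2)^2$. When $Z_d>0$, the diagonal one behaves as $1/(Z_dp^2)$ in the infrared.

\section{Solving the gap equations}\label{gap}

Eqs.~\eqref{gapeq} say that the minimum of $\Gamma_o$ lies on the horizon, and they determine both $m$ and $p_*$. For fixed $\eta<1$ and $\lambda\to0$, we show in Ap.~\ref{apD} that
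\begin{align}
p_*^2&=Y\exp\left(-\frac4{3\beta\lambda}-\frac12\right)\left[1+O(\lambda)\right]\;,\nonumber\\
\frac{m^2}{p_*^2}&=\frac{\beta^2\lambda}{16(N+1)\kappa^2}\left[1+O(\lambda\ln\lambda)\right]\;,\qquad Z_d=1-\frac{\eta N}\beta+O(\lambda\ln\lambda)\;.\label{weak}
\end{align}
Both scales are non-perturbative. For $SU(2)$ at the MAG, $\beta=4$ and the off-diagonal mass is $3m^2\simeq\lambda p_*^2$. The coupling here is the one at the cutoff scale. The expansion is not uniform as $\eta\to1$, a limit covered separately by Theorem \ref{T4}.

\section{Conclusions}\label{concl}

The LMAIG has a Gribov region, which connects those of the Landau and maximal Abelian gauges. Within this family, convexity and the ellipsoidal bound hold only at the Landau point. For $\eta<1$ the diagonal field gives the off-diagonal ghosts a mass, and the no-pole condition has to be imposed at all momenta. In Gribov's approximation it can then be solved completely. The outcome is the action \eqref{action}, the gluon propagators \eqref{K}, the ghost propagators and the gap equations \eqref{gapeq}.

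Let us state the limits of these results. Theorems \ref{T1}--\ref{T3} involve no approximation, but they do not say which configurations are statistically typical. Theorem \ref{T4} concerns Gribov's approximation. Beyond it, replacing the sharp restriction by the weight \eqref{weight} is an assumption of the same kind as in the Gribov-Zwanziger approach. We have checked renormalizability only by power counting. The ghost singularity on the sphere $|p|=p_*$ may well be smoothed by higher orders. Lattice data at the MAG are fitted with a massive diagonal gluon \cite{vanEgmond}, a feature which this order does not produce. The higher-order corrections and a lattice study of the $\eta$-dependence are natural next steps.

\appendix

\section{Boundedness of the region}\label{apA}

Take $\theta=0$, and take $\phi$ in the real two-dimensional space of a root $\alpha$. Identify $\phi$ with a complex function $\psi$, on which $[a,\cdot\,]$ acts as $ia_\alpha$. The commutator of two elements of this space is diagonal, so $\langle\mathcal D\phi,[w,\phi]\rangle=0$.

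With $c=1-\eta/2$ we have $\kappa=c-\eta/2$ and $1=c+\eta/2$. Therefore
\[
\langle\mathcal D\phi,D\phi\rangle=\|(\partial+ica_\alpha)\psi\|^2-\tfrac14\eta^2\|a_\alpha\psi\|^2\;.
\]
The average of $|j|^2$ over $\psi$ and $i\psi$ is $\frac12|w_\alpha|^2|\psi|^2$, where $w_\alpha$ is the component of $w$ in the same space. Thus $A\in\Omega_\eta$ implies
\begin{equation}
\int|(\partial+ica_\alpha)\psi|^2\ge\int\left(\frac{\eta^2}4|a_\alpha|^2+\frac\kappa2|w_\alpha|^2\right)|\psi|^2\;.\label{mag}
\end{equation}
Choose $\psi$ to be $e^{-ica_\alpha(x_0)\cdot(x-x_0)}$ times a normalized bump of radius $r$ about $x_0$. On its support, $|A(x)-A(x_0)|\le r\|\partial A\|_\infty$. Hence
\[
\eta^2|a_\alpha(x_0)|^2+\kappa|w_\alpha(x_0)|^2\le C\left(r^{-2}+r^2\|\partial A\|_\infty^2\right)\;.
\]
Take $r=\min\{\mathrm{dist}(x_0,\partial Q),\|\partial A\|_\infty^{-1/2}\}$ and sum over the roots. This gives \eqref{bound}.

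For optimality, take $w=0$ and $a_\mu=t\,h\,x_1\delta_{\mu2}$, with $h$ diagonal and $t>0$. Then $H$ splits over the roots. The lowest Landau level bounds each block from below by $ct|\alpha(h)|-\frac14\eta^2t^2\alpha(h)^2L^2$. The field therefore stays in $\Omega_\eta$ up to $t=2/(\eta^2L^2\max_\alpha|\alpha(h)|)$.

\section{Density of the region}\label{apB}

Fix a diagonal $h$ such that $|[h,\phi]|\ge|\phi|$ for all off-diagonal $\phi$. For $n\ge R\ge1$, define
\[
e=(\cos nx_3,\sin nx_3,0,0)\;,\qquad\tilde e=(-\sin nx_3,\cos nx_3,0,0)\;,\qquad B_\mu=Rh\,e_\mu\;.
\]
Both vectors are divergence-free and of unit length, with $\partial_3e=n\tilde e$ and $\partial_3\tilde e=-ne$. At fixed $R$, $B$ tends weakly to zero as $n\to\infty$.

\subsection{The Gribov region}

Constants here may depend on $A$, $h$ and $\kappa$, but not on $R$ or $n$. Replace $a$ by $a+B$, and let $\mathcal D$ refer to this new field. We restore the gauge condition algebraically, following Gromov's idea for underdetermined equations \cite{Gromov}. For an off-diagonal function $\zeta$, set
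\[
\delta w_\mu=-\mathcal D_3(\tilde e_\mu\zeta)+\delta_{\mu3}\,\mathcal D_\nu(\tilde e_\nu\zeta)\;.
\]
With $f_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu$, we have
\[
\mathcal D_\mu\delta w_\mu=[\mathcal D_3,\mathcal D_\mu](\tilde e_\mu\zeta)=\kappa G\zeta\;,\qquad G=[Rnh+f_{3\mu}\tilde e_\mu,\cdot\,]\;.
\]
For large $Rn$, the map $G$ is invertible on the off-diagonal sector, with $G^{-1}=O(1/Rn)$ and $\partial G^{-1}=O(1/R^2n)$. Choose $\zeta=-(\kappa G)^{-1}\mathcal D_\mu w_\mu$. Then $A_n=a+B+w+\delta w$ satisfies $\chi(A_n)=0$ exactly.

The function $\mathcal D\cdot w$ is $O(R)$ and its gradient is $O(Rn)$. Hence $\zeta=O(1/n)$, $\partial\zeta=O(1)$ and $\delta w=O(1)$. At fixed $R$, $\zeta\to0$ uniformly, so $\delta w\to0$ weakly and $A_n\to A$ weakly.

It remains to prove positivity. Two integrations by parts give
\[
\langle\partial_\mu\phi,[B_\mu,\phi]\rangle=-\frac{2R}n\langle\partial_3\phi,[h\tilde e_\mu,\partial_\mu\phi]\rangle=O(R/n)\,\|\partial\phi\|^2\;.
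\]
In \eqref{H}, the other terms without $\theta$ are $\|\partial\phi\|^2+\kappa\|[B,\phi]\|^2$ and a remainder bounded by $C\|\phi\|(\|\partial\phi\|+\|[B,\phi]\|+\|\phi\|)$. Since $|[B,\phi]|\ge R|\phi|$, Young's inequality yields
\begin{equation}
H(\xi,\xi)\ge\left(\tfrac12-CR/n\right)\|\partial\phi\|^2+\left(\tfrac12\kappa R^2-C\right)\|\phi\|^2+\tfrac12\eta\|\partial\theta\|^2\;.
\end{equation}
Fix $R$ large. Then $A_n$ is strictly inside $\Omega_\eta$ for all large $n$. In a periodic box, take $n\in2\pi\mathbb N/L$.

For non-convexity, let $a=0$ and let $w$ be constant, with only a fourth Lorentz component. Then $tB+w$ satisfies the gauge condition for every $t$, without correction. For suitable $R$ and $n$, the points $t=\pm1$ lie in $\Omega_\eta$. If $|w|$ is large, the point $t=0$ violates \eqref{bound}.

\subsection{The fundamental modular region}

Let $A\in\mathcal T$ and fix $R$. By Theorem \ref{T1}, there are $u_n$ with $(A+B)^{u_n}\in\Lambda_\eta$. They are bounded in $H^1$, since $\mathcal F[(A+B)^{u_n}]\le\mathcal F[A+B]$. Along a subsequence they converge weakly and almost everywhere to some $u_R$. Then $(A+B)^{u_n}\to A^{u_R}$ weakly in $L^2$.

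Using $W=\eta+\kappa P_o$, we have for any $u$
\begin{equation}
\mathcal F[(A+B)^u]=\mathcal F[A^u]+\langle WA^u,u^{-1}Bu\rangle+\tfrac12R^2\left(\eta\|h\|^2+\kappa\|P_o(u^{-1}hu)\|^2\right)\;.\label{split}
\end{equation}
We claim that the cross term tends to zero along $u_n$. Its part containing $u_n^{-1}Au_n$ pairs $B$ with a strongly convergent sequence, so it vanishes in the limit.

The other part is handled by the div-curl argument of Murat and Tartar \cite{Murat}. It equals $R\int e_\mu(u_n^*\Theta)_\mu$, where $\Theta=(Wu^{-1}du,u^{-1}hu)$ is a smooth one-form on $SU(N)$. Extend $u_n$ by $1$ outside $Q$. The identity $d(u^*\Theta)=u^*d\Theta$ holds for bounded $H^1$ maps, by mollification. Integrating by parts,
\[
R\int e_\mu(u_n^*\Theta)_\mu=\frac Rn\int\tilde e_\mu(u_n^*d\Theta)_{3\mu}=O(R/n)\,\|\partial u_n\|^2\longrightarrow0\;.
\]

Now compare \eqref{split} at $u_n$ and at $u=1$. Lower semicontinuity gives
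\begin{equation}
\mathcal F[A^{u_R}]+\tfrac12\kappa R^2\|P_o(u_R^{-1}hu_R)\|^2\le\mathcal F[A]\;.
\end{equation}
Let $R\to\infty$. A subsequence of $u_R$ converges, weakly in $H^1$ and almost everywhere, to a map $u$ with $\mathcal F[A^u]\le\mathcal F[A]$ and $u^{-1}hu$ diagonal.

The $H^1$ function $u^{-1}hu$ takes finitely many values, so it equals its boundary value $h$. Since $h$ has distinct eigenvalues, $u$ is diagonal. The field $u^{-1}\partial u$ is then curl-free and vanishes outside $Q$, so it equals $\partial\theta$ with $\theta\in H^1_0$. As $\partial\cdot a=0$, we get $\mathcal F[A^u]=\mathcal F[A]+\frac\eta2\|\partial\theta\|^2$. This forces $u=1$, and hence $A^{u_R}\to A$ weakly.

The embedding $L^2\subset H^{-1}$ is compact, so both weak limits above are $H^{-1}$ limits. Thus $A$ lies in the closure of $\Lambda_\eta$.

\section{The saddle point}\label{apC}

Put $\rho=m^2p_*^2$ and $\gamma^4=\frac34\eta N\nu$, and set $m^2k=0$ when $m=0$. The functions \eqref{K} are continuous in $(m^2,\rho,\nu)\in[0,\infty)^3$, and $K-y$ is homogeneous of degree one in these parameters. On the closed set where $K_d\ge0$ on $(0,Y]$, define
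\begin{equation}
\Phi=\int_0^Yy\,dy\left[\ln\frac{K_d}y+N\ln\frac{K_o}y\right]-\frac N\lambda(\rho+\nu)\;.
\end{equation}
When $K_d>0$, direct substitution of \eqref{Go} gives, for any admissible $\Delta$,
\begin{equation}
\mathcal S[\Delta]=\Phi+\int_0^Yy\,dy\left[E(K_d\Delta_d)+NE(K_o\Delta_o)\right]+\frac N\lambda\left[m^2\Gamma_o(p_*^2)+\nu Z_d\right]\;.\label{dual}
\end{equation}
All terms after $\Phi$ are nonnegative. So if $\Delta=1/K$ satisfies the constraints and the last bracket vanishes, it is the unique minimizer. We show that a maximum of $\Phi$ has these properties.

\emph{A maximum exists.} We have $m^2k\le3\rho/4y$, so $K_d(Y)\ge0$ implies $m^2\le C(1+\rho)$. Therefore
\[
\Phi\le C\ln(2+\rho+\nu)-\frac N\lambda(\rho+\nu)\;.
\]
Moreover, $\Phi$ vanishes at the origin and is upper semicontinuous by Fatou's lemma. Hence it attains its maximum.

\emph{At the maximum, $K_d>0$.} Multiplying the three parameters by $1-\varepsilon$ changes $K$ into $K+\varepsilon(y-K)$ and cannot increase $\Phi$. Divide the change of $\Phi$ by $\varepsilon$ and let $\varepsilon\to0$. Fatou's lemma gives $\int_0^Yy^2dy/K_d<\infty$. Since $K_d$ is Lipschitz away from the origin, it has no zero in $(0,Y]$.

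\emph{The case $m^2>0$.} If $p_*=0$, then $K_d=y-3N\kappa m^2$ is negative near $y=0$. Hence $p_*>0$. For $y\le p_*^2$,
\[
K_d=\tfrac34N\eta^2m^2+\left(1-\frac{N\beta_dm^2}{4p_*^2}\right)y\;.
\]
Either the constant term is positive, or $\eta=0$ and the slope is positive. In both cases $K_d\ge c_0y$ on $(0,Y]$, and such a bound persists under small changes of $m^2$ and $p_*^2$. We may therefore differentiate, with $m^2$ and $p_*^2$ as independent variables:
\[
\frac{\partial\Phi}{\partial m^2}=-\frac N\lambda\Gamma_o(p_*^2)\;,\qquad\frac{\partial\Phi}{\partial p_*^2}=-\frac N\lambda m^2\,\Gamma_o'(p_*^2)\;.
\]
This gives \eqref{gapeq}. By convexity, $\Gamma_o\ge0$ everywhere.

\emph{The case $m^2=0$.} Maximality gives $\rho=0$. For each $x>0$ we have $\beta_dk(x,y)-3\kappa\ge-C_xy$, so the variation $(m^2,\rho)=(\varepsilon,\varepsilon x)$ is allowed for small $\varepsilon>0$. The derivative of $\Phi$ along it is $-N\Gamma_o(x)/\lambda$. Hence $\Gamma_o(x)\ge0$.

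In both cases $\partial_\nu\Phi=-NZ_d/\lambda$, as a right derivative if $\nu=0$. Thus $Z_d\ge0$ and $\nu Z_d=0$. This proves existence, uniqueness and the form \eqref{K}.

Finally, let $\eta=0$, so that $\gamma=0$. If $m^2$ vanished, the propagators would be free and $\Gamma_o(x)/x\to-\infty$ as $x\to0$. Hence $m^2>0$.

\section{Weak coupling and the Landau limit}\label{apD}

\subsection{Weak coupling}

We construct a solution with $\gamma=0$. By \eqref{dual}, it is the only one. Put $y=p_*^2t$, $\ell=\ln(Y/p_*^2)$ and $\varepsilon=m^2/p_*^2$. Let $z_{d,o}=y/K_{d,o}$ and $\bar z=\beta_dz_d+\beta_oz_o$. Let $k_0=k(1,t)$ and $k_1=\partial_xk(1,t)$, so that
\[
k_1=\frac t4\;,\quad k_0-k_1=\frac34-\frac t2\quad(t\le1)\;;\qquad k_1=\frac3{4t}-\frac1{2t^2}\;,\quad k_0-k_1=\frac1{4t^2}\quad(t\ge1)\;.
\]
Eqs.~\eqref{gapeq} are equivalent to
\begin{equation}
\int_0^{e^\ell}k_1\bar z\,dt=\frac1\lambda\;,\qquad3\kappa\int_0^{e^\ell}(z_d-z_o)\,dt=\int_0^{e^\ell}(k_0-k_1)\bar z\,dt\;.
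\end{equation}
Since $\beta_dk_0-3\kappa\ge-Ct$, for small $\varepsilon$ we have $K_d>0$ and $|z_{d,o}-1|\le C\min(1,\varepsilon/t)$. For $t\ge1$, we also have $z_d-z_o=3\kappa(N+1)\varepsilon/t+O(\varepsilon/t^2)$. The two equations become
\begin{align*}
\tfrac34\beta\left(\ell-\tfrac12\right)&=1/\lambda+O(\varepsilon+e^{-\ell})\;,\\
9\kappa^2(N+1)\,\varepsilon\ell&=\tfrac34\beta+O(\varepsilon|\ln\varepsilon|+e^{-\ell})\;.
\end{align*}
Set $\ell_0=\frac4{3\beta\lambda}+\frac12$ and $\varepsilon_0=\frac{\beta^2\lambda}{16(N+1)\kappa^2}$, and consider the rectangle $|\ell-\ell_0|\le1$, $\frac12\varepsilon_0\le\varepsilon\le2\varepsilon_0$. For small $\lambda$, the difference of the two sides of the first equation has opposite signs on the two edges $\ell=\ell_0\pm1$. That of the second has opposite signs on the other two edges.

The Poincar\'e-Miranda theorem gives a solution in the rectangle, and the equations above give the first two estimates in \eqref{weak}. Also,
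\[
\int_0^Y\Delta_o\,dy=\ell+\ln(1/\varepsilon)+O(1)\;,
\]
which gives the third. Since $\eta N<\beta$, we have $Z_d>0$ for small $\lambda$. Together with the convexity of $\Gamma_o$, this shows that all constraints hold.

\subsection{The Landau limit}

Let $\mathcal S_G$ be the value of $\mathcal S$ at $\Delta_d=\Delta_o=\Delta_G$. The pair $\Delta'_d=\Delta'_o=(N/\beta)\Delta_G$ satisfies the constraints for every $\eta$, because $k\le3x/4y$ and $\eta N\le\beta$. Moreover, $\mathcal S[\Delta']\to\mathcal S_G$ as $\eta\to1$.

Now evaluate $\Phi$ at the trial point
\[
m^2=Y\kappa^{-1/2}\;,\qquad\rho=\frac{4\gamma_G^4}{3N}\;,\qquad\nu=\frac\rho N\;.
\]
There $k(p_*^2,y)\ge k(p_*^2,Y)$, which is of order $\kappa^{1/2}$. Hence $K_d\ge y$ for small $\kappa$. Both $K_d$ and $K_o$ tend pointwise to $y+\gamma_G^4/y$. By Fatou's lemma and Gribov's gap equation,
\[
\liminf_{\eta\to1}\,\max\Phi\ge(N+1)\left[\int_0^Yy\ln\left(1+\frac{\gamma_G^4}{y^2}\right)dy-\frac\rho\lambda\right]=\mathcal S_G\;.
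\]
Apply \eqref{dual} to $\Delta'$, with $K$ taken at the maximum of $\Phi$. We obtain
\[
\int_0^Yy\,dy\left[E(K_d\Delta'_d)+NE(K_o\Delta'_o)\right]\le\mathcal S[\Delta']-\max\Phi\longrightarrow0\;.
\]
Therefore $1/K_d$ and $1/K_o$ converge in measure to $\Delta_G$. This completes the proof of Theorem \ref{T4}.

\end{document}
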